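# A short proof of the stability of weak transonic shocks past multidimensional wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fang proved that, in steady potential flow in $\mathbb R^n$, the weak transonic shock attached to a wedge is stable under small perturbations of the wedge surface. We give a short proof for all their dimensions and weights. An explicit vertical stretch removes the free boundary, and the powers of one harmonic function control both the edge and infinity. The only elliptic results quoted are two textbook theorems about smooth boundaries. The perturbation need only be small in a scale-invariant norm.

## 1. Introduction

### 1.1 The problem

Let $n\ge3$, $\gamma>1$ and $x=(x_1,x_2,x')\in\mathbb R^n$. For a velocity $p$ put
$$c(p)^2=1-\tfrac{\gamma-1}{2}|p|^2,\qquad \rho=c^{2/(\gamma-1)},\qquad A(p)=I-\frac{p\otimes p}{c(p)^2}.$$
The Jacobian of $\rho(p)p$ is $\rho A$, so the potential flow equation is $A(D\varphi^+):D^2\varphi^+=0$. The matrix $A(p)$ is positive definite exactly when $p$ is subsonic, that is, $|p|<c(p)$.

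The flat wedge face is $\{x_1>0,\ x_2=0\}$. The incoming velocity $U^-=(a,-b,U')$, with $a,b>0$, is constant and supersonic. Put $\rho^-=\rho(U^-)$ and
$$G(p)=(p-U^-)\cdot\big(\rho(p)p-\rho^-U^-\big),\qquad g(p_1)=G(p_1,0,U').$$
Attached plane shocks satisfying the entropy condition correspond to the zeros of $g$ in $(0,a)$. As in [CF, §2], we assume that there are two, $q_A<q$. These are the strong and weak shocks, the points $A$ and $B$ of the shock polar. The background is the **weak** state $U=(q,0,U')$, which is assumed **subsonic**. Its shock is $x_2=kx_1$, where $k=(a-q)/b>0$.

Now perturb the face to $x_2=w(x_1,x')$, and write the downstream potential as $\varphi^+=U\cdot x+\psi$. A *configuration* consists of a region
$$\Sigma=\{x_1>0,\ w(x_1,x')\le x_2\le s(x_1,x')\},\qquad s\in C^1,\quad s>w,$$
and a function $\psi\in C^2(\Sigma)$ such that
$$\varphi:=U^-\cdot x-\varphi^+=b(kx_1-x_2)-\psi$$
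vanishes on the shock $x_2=s$. It is a *solution* if
$$
\begin{aligned}
A(U+D\psi):D^2\psi&=0&&\text{in }\Sigma,\\
(Dw-e_2)\cdot D\psi&=-U\cdot Dw&&\text{on }x_2=w,\\
G(U+D\psi)&=0&&\text{on }x_2=s.
\end{aligned}\tag{1}
$$
Here $w$ is regarded as a function of $x$ independent of $x_2$. This is Problem 3.1 of [CF].

Chen and Fang state their estimate in partial hodograph variables. Put
$$P(x)=(\varphi,\ x_2-w,\ x'),\qquad P_0(x)=(b(kx_1-x_2),\ x_2,\ x').$$
Their unknown is $u=x_1\circ P^{-1}$, defined on a quadrant times $\mathbb R^{n-2}$, with background $u_0=x_1\circ P_0^{-1}$. The *hodograph problem* [CF, (5.1)–(5.3)] is (1) rewritten for $u$ by the chain rule. We will not need its explicit form.

### 1.2 Norms

Fix $\alpha\in(0,1)$, and let $r=|(x_1,x_2)|$ be the distance to the edge. For $f$ defined on a region or a flat face $S$, set
$$\|f\|_{\ell,\lambda}=\sup_{\tau>0}\ \tau^{-\lambda}\,\|f(\tau\,\cdot)\|_{C^{\ell,\alpha}(\tau^{-1}S\,\cap\,\{1<r<2\})}.$$
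The $C^{\ell,\alpha}$ norm is the sum of the $C^{0,\alpha}$ norms of all derivatives of order at most $\ell$. Let $C^\ell_\lambda$ be the Banach space of functions of finite norm. For $w$ we take $S$ to be the flat wedge face. Thus $w\in C^2_1$ forces $w(0,x')=0$, so the edge is unperturbed.

This norm is equivalent to that of [CF, (4.1)] with $\beta=\ell+\alpha-\lambda$, uniformly for bounded $\lambda$. Indeed, for pairs of points whose distance exceeds a fixed fraction of the larger $r$, the Hölder quotients there are bounded by the supremum terms.

The following facts follow directly from the definition.

- Differentiation is bounded from $C^\ell_\lambda$ to $C^{\ell-1}_{\lambda-1}$, and multiplication is bounded from $C^\ell_\lambda\times C^\ell_\mu$ to $C^\ell_{\lambda+\mu}$.
- Applying a smooth function is a Lipschitz operation on small balls of $C^\ell_0$.
- On a cone $|x_2|\le Cx_1$, smooth functions of $(x_1,x_2)$ homogeneous of degree $\lambda$ lie in $C^\ell_\lambda$. The norms of $w$ there are comparable to its norms on the face.
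- $\|f\|_{\ell,\mu}\le\max(\|f\|_{\ell,\lambda},\|f\|_{\ell,\lambda'})$ for $\lambda\le\mu\le\lambda'$.

### 1.3 The result

Let $\sigma_*>0$ be the number defined in (2) below. It is the exponent $\widetilde\sigma_{\rm s}$ of [CF, §6.2].

**Theorem 1.** *Fix $\Lambda\in(1,1+\sigma_*)$. There are $\delta_0,\varepsilon,C>0$, depending only on $n,\gamma,\alpha,\Lambda$ and the background, such that the following hold whenever $\|w\|_{2,1}\le\delta_0$.*

*(a) There is exactly one solution with $\|\psi\|_{2,1}\le\varepsilon$. It is subsonic, and its shock $\{\varphi=0\}$ is attached to the edge and satisfies the entropy condition.*

*(b) Its transform $u$ is well defined, and is the only solution of the hodograph problem with $\|u-u_0\|_{2,1}\le\varepsilon$.*

*(c) For every $\lambda\in(0,\Lambda)$,*
$$\|\psi\|_{2,\lambda}+\|s-kx_1\|_{2,\lambda}+\|u-u_0\|_{2,\lambda}\le C\lambda^{-1}\|w\|_{2,\lambda}.$$

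**This contains the theorem of Chen and Fang.** Their main result [CF, Theorem 3.1] asserts that a small $w$ has a unique small solution. Its quantitative form [CF, Theorem 5.2] uses the norm
$$\|f\|_*=\|f\|_{2,1+\sigma_0}+\|f\|_{2,1+\sigma_\infty},\qquad -1<\sigma_\infty\le0<\sigma_0<\sigma_*.$$
It says that if $\|w\|_*\le\delta\le\delta_0$, then the hodograph problem has a unique solution with $\|u-u_0\|_*\le K\delta$, and the derivatives of $u$ along the edge vanish.

To deduce this, take $\Lambda>1+\sigma_0$ and note that $\|f\|_{2,1}\le\|f\|_*$. Part (c) gives the estimate. Part (b) gives uniqueness once $K\delta_0\le\varepsilon$. The edge condition follows from $|D(u-u_0)|\le Cr^{\sigma_0}$.

As in the proof in [CF], the constants obtained this way depend on the weights. The wording of [CF, Theorem 5.2] can also be read as asking for a single pair $(\delta_0,K)$ for all weights with $\sigma_0$ below some $\sigma_{\rm s}>0$. The appendix proves this too, for any $\sigma_{\rm s}<\sigma_*$. Nothing else depends on the appendix.

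### 1.4 Earlier proofs and what is new

Chen and Fang [CF] use the partial hodograph transformation. They solve the linearized problem by quoting the edge theory of Maz'ya–Plamenevskii [MP] and Reisman [R]. That theory passes through Mellin and Fourier transforms, weighted Sobolev spaces and Green's function estimates.

The most elementary earlier proof I know is that of Chen, Chen and Xiang [CCX], who replace spectral theory by barriers. They prescribe an additional condition on the edge, and solve the linear problem by cutting off the edge and passing to a limit. They flatten the domain by an implicit change of variables built from a mollified extension of the shock, and iterate on the pair (shock, potential).

Their theorem also allows the edge and the incoming flow to be perturbed, which we do not consider. It does not contain the Chen–Fang theorem, since it treats $n=3$, one pair of exponents, and wedges of class $C^{3,\alpha}$. They note that the contraction argument needs this extra derivative, in their coordinates and in hodograph coordinates alike [CCX, Remark 2.2].

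The present proof makes three simplifications.

1. **One unknown and an explicit change of variables.** The map (7) is affine in the unknown and moves points only in the $x_2$ direction. Hence $w$ is never composed with the unknown, and no derivative is lost. There is no extension operator and no separate update of the shock.
2. **No separate analysis of the edge or of infinity.** After division by the barrier, the linear problem is a Robin problem with bounded data. We solve it on smooth domains, and the uniform bound is read off at a maximum point. No corner theory or edge condition enters.
3. **One contraction for all weights.** We iterate in the scale-invariant space $C^2_1$. Edge regularity and decay then follow from linear uniqueness. This also weakens the smallness hypothesis and enlarges the uniqueness class.

We also prove the sign condition on the shock polar, which [CF] reads from a figure.

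The individual tools are classical. Homogeneous comparison functions for oblique problems in wedges appear in [VW, L], and barriers are used for wedge shocks in [CCF, CCX]. Division by a positive supersolution is in [PW]. Vertical stretching is a standard way to flatten a free surface; see for example [B].

### 1.5 The two quoted results

Let $L=-M:D^2+d\cdot D$ be uniformly elliptic with $C^{0,\alpha}$ coefficients. Let $\beta$ be a $C^{1,\alpha}$ vector field on the boundary whose outward normal component has a positive lower bound.

**(E1) Local Schauder estimate** [GT, Corollary 6.3 and Lemma 6.29]. If $v\in C^{2,\alpha}$ on a unit half-ball $\mathcal B$ with flat side $\Gamma$, then
$$\|v\|_{C^{2,\alpha}(\frac12\mathcal B)}\le C\big(\sup_{\mathcal B}|v|+\|Lv\|_{C^{0,\alpha}(\mathcal B)}+\|\beta\cdot Dv\|_{C^{1,\alpha}(\Gamma)}\big).$$
The same holds on a ball without the last term. The constant depends only on $n$, $\alpha$ and the stated bounds.

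**(E2) Solvability** [GT, Theorem 6.31]. On a bounded $C^{2,\alpha}$ domain, the problem $Lz+z=f$, with $\beta\cdot Dz+z=f_0$ on the boundary, has a solution that is $C^{2,\alpha}$ up to the boundary, for all $f\in C^{0,\alpha}$ and $f_0\in C^{1,\alpha}$.

## 2. The barrier

Let $\Omega=\{y_1>0,\ 0\le y_2\le ky_1\}$. It contains its faces $\Gamma_0=\{y_2=0\}$ and $\Gamma_1=\{y_2=ky_1\}$, but not the edge. The vector $N=(-k,1,0)$ is an outward normal on $\Gamma_1$. Put $\nu=DG(U)$.

**Lemma 2.** *We have $\nu\cdot N>0$ and $\nu_1>0$. Hence $\nu_2>k\nu_1>0$.*

*Proof.* Since $U-U^-=bN$,
$$\nu=\rho(U)U-\rho^-U^-+b\rho(U)A(U)N.$$
As $G(U)=0$, this gives $\nu\cdot N=b\rho(U)\,A(U)N\cdot N>0$.

Next let $J(p_1)=p_1\rho(p_1,0,U')$. Then
$$g=(p_1-a)(J-\rho^-a)+\rho^-b^2,\qquad g'=J-\rho^-a-(a-p_1)J'.$$
On $[0,q]$ both factors of $J'=\rho\,(1-p_1^2/c^2)$ are decreasing, and they are positive because $U$ is subsonic. So $g'$ is strictly increasing there. By Rolle's theorem it vanishes somewhere in $(q_A,q)$. Thus $\nu_1=g'(q)>0$. ∎

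This is the only use of the weakness of the shock. Define
$$m=\sqrt{A_{11}(U)},\qquad \omega=\arctan(mk),\qquad \Phi=\arctan\frac{\nu_1}{m\nu_2},\qquad \sigma_*=\frac\Phi\omega.\tag{2}$$
By Lemma 2, $\Phi>0$ and $\tan\omega\tan\Phi<1$, so $\omega+\Phi<\pi/2$. Since $\Lambda<1+\sigma_*$, we can choose $\mu>\Lambda$ and $\theta>0$ with
$$\mu\omega+\theta<\omega+\Phi.$$
Put
$$\zeta=y_1/m+iy_2,\qquad H=\operatorname{Re}(e^{i\theta}\zeta^\mu),\qquad R=H^{1/\mu}.$$
On $\Omega$ we have $0\le\arg\zeta\le\omega$. Hence $H>0$, and $R$ is smooth, homogeneous of degree one and comparable to $r$.

We consider operators $T=(L,B_0,B_1)$ of the form
$$Lv=-M:D^2v+d\cdot Dv\ \text{ in }\Omega,\qquad B_iv=\beta_i\cdot Dv\ \text{ on }\Gamma_i,$$
with $M$ symmetric. Their size is
$$|T|=\|M\|_{0,0}+\|d\|_{0,-1}+\|\beta_0\|_{1,0}+\|\beta_1\|_{1,0}.$$
Such an operator maps $C^2_\lambda(\Omega)$, with norm at most $C|T|$, into
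$$\mathcal Y_\lambda=C^0_{\lambda-2}(\Omega)\times C^1_{\lambda-1}(\Gamma_0)\times C^1_{\lambda-1}(\Gamma_1).$$
Inequalities between triples are understood componentwise. The linearization of (1) is
$$T_0=(-A(U):D^2,\ -\partial_2,\ \nu\cdot D).$$

**Lemma 3.** *There are $\varepsilon_0,c_0>0$ such that every $T$ with $|T-T_0|\le\varepsilon_0$ satisfies*
$$M\ge c_0I,\qquad \beta_i\cdot\mathbf n\ge c_0,\qquad TR^\lambda\ge c_0\lambda\,r^{\lambda-1}(r^{-1},1,1)\quad(0<\lambda\le\Lambda),\tag{3}$$
*where $\mathbf n$ is the outward unit normal.*

*Proof.* The first two conditions follow from $A(U)>0$ and Lemma 2.

Since $A_{12}(U)=0$ and $A_{22}(U)=1$, the operator $A(U):D^2$ acts on functions of $\zeta$ as the Laplacian. So it annihilates $H$. For any vector $\beta=(\beta^1,\dots,\beta^n)$,
$$\beta\cdot DH=\mu\operatorname{Re}\big((\beta^1/m+i\beta^2)\,e^{i\theta}\zeta^{\mu-1}\big).$$
On $\Gamma_0$, therefore, $-\partial_2H$ is a positive multiple of $\sin\theta>0$. The number $\nu_1/m+i\nu_2$ has argument $\pi/2-\Phi$. So on $\Gamma_1$, $\nu\cdot DH$ is a positive multiple of $\sin(\omega+\Phi-\mu\omega-\theta)>0$.

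For functions $W$ and $\phi$, the chain rule gives
$$T\phi(W)=\phi'(W)\,TW-\phi''(W)\,(M\,DW\cdot DW,\ 0,\ 0).\tag{4}$$
Take $W=H$ and $\phi(H)=H^{\Lambda/\mu}$. Since $\phi''<0$ and $DH\ne0$, all three components of $T_0R^\Lambda$ are positive. By homogeneity, the last inequality of (3) holds for $T=T_0$ and $\lambda=\Lambda$. It persists, with half the constant, when $|T-T_0|$ is small.

For $\lambda<\Lambda$, apply (4) with $W=R^\Lambda$ and the concave function $\phi(W)=W^{\lambda/\Lambda}$. ∎

## 3. The linear problem

In this section $T$ satisfies (3) and $|T|<\infty$. Constants may depend on $c_0$ and on a bound for $|T|$. Apply (E1), after scaling, on balls and half-balls of radius comparable to $r$. This gives
$$\|v\|_{2,\lambda}\le C\big(\sup r^{-\lambda}|v|+\|Tv\|_{\mathcal Y_\lambda}\big)\qquad\text{for }v\in C^{2,\alpha}_{\rm loc}(\Omega),\ 0<\lambda<\Lambda.\tag{5}$$

**Proposition 4.**

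*(i) Let $v\in C^1(\Omega)$ be $C^2$ in the interior. If $Tv\le0$ and $v\le C(r^\lambda+r^{\lambda'})$ for some $C$ and some $0<\lambda\le\lambda'<\Lambda$, then $v\le0$.*

*(ii) For $0<\lambda<\Lambda$ and $F\in\mathcal Y_\lambda$, there is a unique $v\in C^2_\lambda(\Omega)$ with $Tv=F$. It satisfies $\|v\|_{2,\lambda}\le C\lambda^{-1}\|F\|_{\mathcal Y_\lambda}$.*

*Proof.* (i) Fix $\tau>0$. Outside some shell $S=\Omega\cap\{r_1\le r\le r_2\}$, with $0<r_1<r_2<\infty$, we have $v<\tau(R^{\lambda/2}+R^\Lambda)$. Put
$$V=\tau(R^{\lambda/2}+R^\Lambda)+\tau'\sqrt{1+|y'|^2}.$$
The square root has bounded first and second derivatives. So (3) gives $TV>0$ on $S$ for all small $\tau'>0$.

If $v-V$ is positive somewhere, it attains its maximum over $\Omega$ at a point of $S$. At an interior maximum $L(v-V)\ge0$, and at a maximum on $\Gamma_i$ we have $B_i(v-V)\ge0$. Both contradict $T(v-V)<0$ on $S$. Hence $v\le V$. Let $\tau'\to0$ and then $\tau\to0$.

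(ii) Uniqueness follows from (i). For existence, write $F=(f,f_0,f_1)$, $W=R^\lambda$ and $v=Wz$. Dividing by the positive functions $LW$ and $B_iW$ turns $Tv=F$ into
$$\widetilde Lz+z=\widetilde f\ \text{ in }\Omega,\qquad \widetilde\beta\cdot Dz+z=\widetilde f_\partial\ \text{ on }\Gamma_0\cup\Gamma_1,\tag{6}$$
where
$$\widetilde Lz=\frac{W\,Lz-2M\,DW\cdot Dz}{LW},\qquad \widetilde f=\frac f{LW},\qquad (\widetilde\beta,\widetilde f_\partial)=\frac{(W\beta_i,\ f_i)}{B_iW}\ \text{ on }\Gamma_i.$$
By (3), both $|\widetilde f|$ and $|\widetilde f_\partial|$ are at most $E:=C\lambda^{-1}\|F\|_{\mathcal Y_\lambda}$.

In the coordinates $t=y_2/(ky_1)$ and $\xi=(\log y_1,y')$, the region $\Omega$ is the slab $[0,1]\times\mathbb R^{n-1}$. Exhaust it by the bounded $C^3$ domains
$$\Omega_j=\{(2t-1)^2+(|\xi|-j)_+^4<1\},\qquad j\ge2.$$
Their closures are compact subsets of $\Omega$ and coincide with $\Omega$ where $|\xi|\le j$. Let $0\le\chi_j(\xi)\le1$ be smooth, supported in $|\xi|<j$, and equal to $1$ for $|\xi|\le j-1$. By (E2) we can solve
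$$\widetilde Lz_j+z_j=\widetilde f\ \text{ in }\Omega_j,\qquad \big(\chi_j\widetilde\beta+(1-\chi_j)\mathbf n\big)\cdot Dz_j+z_j=\chi_j\widetilde f_\partial\ \text{ on }\partial\Omega_j,$$
where $\mathbf n$ is now the outward unit normal of $\Omega_j$.

At a maximum point of $z_j$, interior or on the boundary, the derivative term in the corresponding equation is nonnegative. So $z_j\le E$, and likewise $z_j\ge-E$.

By (E1) and the Arzelà–Ascoli theorem, a subsequence converges in $C^2$ on compact subsets of $\Omega$. The limit $z\in C^{2,\alpha}_{\rm loc}(\Omega)$ solves (6), and $|z|\le E$. Now apply (5) to $v=Wz$. ∎

## 4. The nonlinear problem

Let $v\in C^2_1(\Omega)$ and $w\in C^2_1$ be small. Define
$$X(y)=(y_1,\ w+\kappa y_2,\ y'),\qquad \kappa=1-\frac{w+v/b}{ky_1},\tag{7}$$
where $w=w(y_1,y')$. Equivalently, $X=y+he_2$ with
$$h=w-\frac{y_2}{ky_1}\Big(w+\frac vb\Big).$$
The function $h$ is linear in $(v,w)$, and $\|h\|_{2,\lambda}\le C(\|v\|_{2,\lambda}+\|w\|_{2,\lambda})$.

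Since $Dh$ is small, $X$ is increasing on vertical segments. It is therefore a diffeomorphism of $\Omega$ onto the region $\Sigma$ with upper boundary
$$s=kx_1-v(x_1,kx_1,x')/b.\tag{8}$$
Put $\psi=v\circ X^{-1}$. Then
$$\varphi\circ X=b(ky_1-w-\kappa y_2)-v=\kappa\,b(ky_1-y_2).\tag{9}$$
So $\varphi$ vanishes exactly on the shock, and **every small $v$ defines a configuration**.

Under $X$, the derivative $\partial/\partial x_i$ becomes
$$\mathcal D_i=\partial_i-\frac{\partial_ih}{1+\partial_2h}\,\partial_2.$$
Write $G(U+p)=\widehat\nu(p)\cdot p$, where $\widehat\nu(p)=\int_0^1DG(U+\tau p)\,d\tau$. Then (1) is equivalent to
$$T[v]\,v=F_w:=(0,\ -U\cdot Dw,\ 0),\tag{10}$$
where $T[v]$ is the linear operator
$$T[v]=\Big(-\sum_{i,j}A_{ij}(U+\mathcal Dv)\,\mathcal D_i\mathcal D_j,\quad (Dw-e_2)\cdot\mathcal D,\quad \widehat\nu(\mathcal Dv)\cdot\mathcal D\Big).$$
Its coefficients $M$ and $\beta_i$ are smooth functions of $(Dv,Dh,Dw)\in C^1_0$. Its coefficient $d$ is a sum of such functions times entries of $D^2h\in C^0_{-1}$. When $v=w=0$, the operator is $T_0$. The facts in §1.2 therefore give
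$$|T[v]-T_0|\le C(\|v\|_{2,1}+\|w\|_{2,1}),\qquad |T[v]-T[\tilde v]|\le C\|v-\tilde v\|_{2,1}.$$

Fix $\varepsilon_1>0$ so small that all of this holds, and Lemma 3 applies to $T[v]$, whenever $\|v\|_{2,1},\|w\|_{2,1}\le\varepsilon_1$. Let $\|w\|_{2,1}\le\delta_0\le\varepsilon_1$. On the ball $\|v\|_{2,1}\le\varepsilon_1$ define
$$\mathcal Sv=T[v]^{-1}F_w,$$
using Proposition 4(ii) with $\lambda=1$. Since
$$T[v](\mathcal Sv-\mathcal S\tilde v)=(T[\tilde v]-T[v])\,\mathcal S\tilde v,$$
we obtain
$$\|\mathcal Sv\|_{2,1}\le C\delta_0,\qquad \|\mathcal Sv-\mathcal S\tilde v\|_{2,1}\le C\delta_0\|v-\tilde v\|_{2,1}.$$
For small $\delta_0$, the map $\mathcal S$ is a contraction of the ball into itself. So **(10) has exactly one solution $v$ with $\|v\|_{2,1}\le\varepsilon_1$.**

Suppose also that $w\in C^2_\lambda$, with $0<\lambda<\Lambda$. Proposition 4(ii) gives $\hat v\in C^2_\lambda$ with $T[v]\hat v=F_w$. Proposition 4(i), applied to $\pm(v-\hat v)$, shows that $\hat v=v$. Hence
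$$\|v\|_{2,\lambda}\le C\lambda^{-1}\|w\|_{2,\lambda}.\tag{11}$$

## 5. Proof of Theorem 1

It remains to translate uniqueness and (11) into the physical and hodograph variables.

**Lemma 5.** *Let $Y$ be a $C^2$ diffeomorphism from or onto $\Omega$, with $\|Y-\mathrm{id}\|_{2,1}$ small. Then $\|f\circ Y\|_{2,\lambda}$ and $\|f\|_{2,\lambda}$ are comparable, uniformly for bounded $\lambda$.*

*Proof.* One of $Y$ and $Y^{-1}$ is defined on the convex set $\Omega$ and has derivative close to $I$. So $Y$ is bi-Lipschitz. Also $r\circ Y$ is comparable to $r$. Composition with $Y^{\pm1}$ is therefore bounded on the spaces of order $0$. The chain rule and the identity $D(Y^{-1})=(DY)^{-1}\circ Y^{-1}$ give order $1$, and then order $2$. ∎

We choose $\varepsilon$ small compared with $\varepsilon_1$, and then $\delta_0$ small compared with $\varepsilon$.

**Physical variables.** The fixed point $v$ defines a solution. The bounds for $\psi$ and $s$ in (c) follow from (8), (11) and Lemma 5. With $\lambda=1$ they give
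$$\|\psi\|_{2,1}\le C\delta_0\le\varepsilon,\qquad |s-kx_1|\le C\delta_0x_1.$$
So the shock is attached. The strict inequalities $|p|<c(p)$ and $\rho(p)>\rho^-$ hold at $p=U$, and hence at $p=U+D\psi$.

Conversely, let $(\Sigma,\psi)$ be any solution with $\|\psi\|_{2,1}\le\varepsilon$. On its shock $|x_2-kx_1|=|\psi|/b\le C\varepsilon r$, so $r$ is comparable to $x_1$ on $\Sigma$. We invert (7) explicitly:
$$Y(x)=\Big(x_1,\ \frac{x_2-w}{\bar\kappa},\ x'\Big),\qquad \bar\kappa=1-\frac{w+\psi/b}{kx_1}.$$
Then $\|Y-\mathrm{id}\|_{2,1}\le C\varepsilon$. Along each vertical segment of $\Sigma$, the component $Y_2$ increases from $0$ to $kx_1$. So $Y$ is a diffeomorphism onto $\Omega$.

The function $v=\psi\circ Y^{-1}$ satisfies $\|v\|_{2,1}\le C\varepsilon\le\varepsilon_1$, and its map (7) is $Y^{-1}$. Thus $v$ solves (10), and it is the fixed point. This proves (a).

**Hodograph variables.** For any $\kappa$ with $\|\kappa-1\|_{2,0}$ small, put
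$$Z_\kappa(y)=(\kappa y_1,\ \kappa y_2,\ y').$$
This maps each ray perpendicular to the edge increasingly onto itself, and $\|Z_\kappa-\mathrm{id}\|_{2,1}$ is small. So it is a diffeomorphism of $\Omega$ to which Lemma 5 applies.

For the $\kappa$ in (7), write $Z=Z_\kappa$. Equations (7) and (9) say that $P\circ X=P_0\circ Z$. So $P$ is a diffeomorphism of $\Sigma$ onto the quadrant region $P_0\Omega$, the function $u$ is well defined, and
$$(u-u_0)\circ P_0\circ Z=y_1-\kappa y_1=\frac{w+v/b}{k}.\tag{12}$$
Together with (11) and Lemma 5, this completes (c). In particular $\|u-u_0\|_{2,1}\le C\delta_0\le\varepsilon$.

Conversely, let $u$ solve the hodograph problem with $\|u-u_0\|_{2,1}\le\varepsilon$. Put $\tilde\kappa=(u/u_0)\circ P_0$, so that $\|\tilde\kappa-1\|_{2,0}\le C\varepsilon$. Let $Z=Z_{\tilde\kappa}^{-1}$, and define $v$ by equating the two ends of (12). Then $\|v\|_{2,1}\le C\varepsilon\le\varepsilon_1$.

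If $z=Z(y)$, then $u(P_0z)=y_1$ and $u_0(P_0z)=z_1$. So the $\kappa$ that (7) assigns to this $v$ is $z_1/y_1$, and $Z=Z_\kappa$. Thus $u$ is the transform of the configuration defined by $v$. That configuration satisfies (1), so $v$ is the fixed point. This proves (b). ∎

## Appendix. Constants independent of the weights

**Claim.** *If $\|w\|_{2,\lambda}$ and $\|w\|_{2,1}$ are at most $\delta\le\delta_0$, then the left side of Theorem 1(c) is at most $C\delta$, with $C$ independent of $\lambda\in(0,\Lambda)$.*

With $\Lambda=1+\sigma_{\rm s}$, the deduction in §1.3 then gives a single pair $(\delta_0,K)$ for all $-1<\sigma_\infty\le0<\sigma_0<\sigma_{\rm s}$.

*Proof.* By (c) we may assume $\lambda\le\min(\frac14,\frac{\Lambda-1}2)$. By (5) and §5, it suffices to show that $|v|\le C\delta r^\lambda$. We first solve $T_0\bar v=F_w$ by differentiating solutions of weight $1+\lambda$, for which Proposition 4 is uniform.

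Replace $B_0$ in $T_0$ by $B_0'=km^2\partial_1-\partial_2$. Condition (3) still holds, because $\partial_1R>0$ on $\Gamma_0$. Let $V$ solve this problem with data $(0,-qw,0)$, so that $\|V\|_{2,1+\lambda}\le C\delta$. Eliminating $\partial_2^2V$ by the equation $A(U):D^2V=0$ gives
$$-\partial_2(\partial_1+k\partial_2)V=\partial_1B_0'V+\sum_{j\ge3}\partial_j(l_j\cdot DV)$$
for certain constant vectors $l_j$. For $j\ge3$ solve
$$T_0V^j=(0,\ -U_jw-l_j\cdot DV,\ 0),\qquad \|V^j\|_{2,1+\lambda}\le C\delta,$$
and put
$$\bar v=(\partial_1+k\partial_2)V+\sum_{j\ge3}\partial_jV^j.$$
This function is $C^1$ on $\Omega$ and smooth in the interior, and $|\bar v|\le C\delta r^\lambda$. All derivatives in its definition are tangent to $\Gamma_1$, so $\nu\cdot D\bar v=0$ there. The identity above gives $-\partial_2\bar v=-U\cdot Dw$ on $\Gamma_0$. Hence $T_0\bar v=F_w$.

Next, $\|w\|_{2,1/4}\le\delta$. By (11), the functions $v,w,h$ are $O(\delta)$ in both $C^2_{1/4}$ and $C^2_1$. So their first derivatives, and $r$ times their second derivatives, are at most $C\delta(1+r)^{-3/4}$. Therefore each component of
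$$T_0(v-\bar v)=(T_0-T[v])v$$
is bounded in absolute value by the corresponding component of $C\delta^2(1+r)^{-3/2}(r^{-1},1,1)$.

By (3) and (4), the function $W=1-(1+R)^{-1/2}$ satisfies
$$T_0W\ge C^{-1}(1+r)^{-3/2}(r^{-1},1,1).$$
Proposition 4(i) gives $|v-\bar v|\le C\delta^2W$. Since $W\le\min(1,R)\le R^\lambda$, the claim follows. ∎
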